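\documentclass[reqno]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand\veb{{\ve b}}
\newcommand\vecc{{\ve c}}
\newcommand\veg{{\ve g}}
\newcommand\veu{{\ve u}}
\newcommand\vev{{\ve v}}
\newcommand\vew{{\ve w}}
\newcommand\vex{{\ve x}}
\newcommand\vey{{\ve y}}
\newcommand\vez{{\ve z}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eoproof}{\hspace*{\fill} $\square$ \vspace{5pt}}

\begin{document}

\title{On the circuit diameter of polyhedra with small integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The circuit diameter of a polyhedron $\set{\,\vex:A\vex=\veb,\ \vex\geq\ve 0\,}$ with $m$ equations is known to be $O(m^2\log m)$. We prove the bound $O(m\log^{3/2}m\,\sqrt{\log\kappa}+m\log^3m)$, where $\kappa$ is the circuit imbalance of $A$. Consequently, if $A$ is \emph{any} integer matrix with polynomially bounded entries, then the circuit diameter is $O(m^{3/2}\log^2m)$ for every real right-hand side. The main tool is a way to steer a circuit walk, in a nearly linear number of steps, into a low-dimensional coordinate slice of the polyhedron that still contains a point close to the target.
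\end{abstract}

\section{Introduction.}

Augmentation along circuits is a classical generalization of the Simplex method. The circuits of a matrix are the directions that occur as edges when the right-hand side varies. Every non-optimal solution of a linear program can be improved along one of them, and suitable selection rules shrink the optimality gap geometrically \cite{DHL15,DKS22}.

Borgwardt, Finhold and Hemmecke \cite{BFH15} asked how many steps are needed if every circuit is chosen in the best possible way and every step has maximal length. They called this number the \emph{circuit diameter}, proved a linear bound for dual transportation polyhedra, and proposed the following analogue of the Hirsch conjecture.

\begin{conjecture}[\cite{BFH15}]\label{conj}
The circuit diameter of a polyhedron does not exceed its number of facets minus its dimension.
\end{conjecture}

For the combinatorial diameter this inequality is false \cite{KW67,Santos12}, and even a superpolynomial lower bound has recently been reported, see \cite{CW26}. For the circuit diameter, the underlying question is the order of growth. Consider
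\[
  P=\set{\,\vex\in\R^n:A\vex=\veb,\ \vex\geq\ve 0\,},\qquad A\in\R^{m\times n},
\]
where the bound proposed in Conjecture~\ref{conj} is $m$. Dadush, Koh, Natura and V\'egh \cite{DKNV24} proved the bound $O(m\min\set{m,n-m}\log(m+\kappa))$. Here the \emph{circuit imbalance} $\kappa$ is the largest ratio between two nonzero entries of a circuit. Dadush, Kober and Koh \cite{DKK26} gave a bound in terms of straight line complexity. Natura \cite{Natura26} removed all numerical parameters and obtained $O(m^2\log m)$. When $n\geq 2m$, none of these bounds is subquadratic in $m$, however small the entries of $A$ are.

In this paper we prove that the circuit diameter of $P$ is
\[
  O\big(m\log^{3/2}m\,\sqrt{\log\kappa}+m\log^3m\big).
\]
The square root is the essential point. Already matrices with entries $0,\pm1$ can have $\log\kappa$ of order $m$, so a bound that is linear in both $m$ and $\log\kappa$ would still be quadratic for them. We obtain instead
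\[
  O\big(m^{3/2}\log^2m\big)
\]
for all integer matrices with polynomially bounded entries and all real $\veb$. No structure of $A$ is assumed, so this covers all combinatorial linear programs with such coefficients, in the sense of Tardos \cite{Tardos86}.

The method also has a consequence that involves no condition number. In every linear program with $n$ variables and an optimal vertex, some circuit walk of length $O(n\log n\,\sqrt L+n\log^2n)$ reduces the optimality gap by the factor $2^{-L}$. Geometric convergence gives $O(nL)$.

We do not obtain a nearly linear bound for all real matrices, and we do not decide Conjecture~\ref{conj}. Our estimate improves on \cite{Natura26} when $\log\kappa=o(m^2/\log m)$. As in \cite{DKNV24,Natura26}, the walk is constructed with knowledge of its target. We do not claim that it is monotone.

Several ingredients come from earlier work. Walking along a conformal decomposition and counting \emph{trapped} variables are ideas of \cite{DKNV24}. Lemma~\ref{lem:trap} is a version of Natura's elimination step \cite{Natura26} that traps many variables in a row. Counting directions through singular values goes back to \cite{ADLNV25} and was applied to circuit walks in \cite{DKK26}. Charging a variable only while the current scale is close to its own resembles Orlin's analysis of capacity scaling \cite{Orlin93}. The new ingredient is the freezing procedure of Section~\ref{sec:freeze}, which lets us pay for a long stretch of the walk only in those directions in which the polyhedron really shrinks.

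\section{Circuit walks and circuit imbalance}

Throughout, $P$ is as above, $n\geq2$, $W=\ker(A)$ and $[n]=\set{1,\ldots,n}$. Inequalities, maxima and minima of vectors are taken componentwise. We write $\log$ for the logarithm to base $2$ and put $\ell=\lceil\log n\rceil$. All constants in the $O$-notation are absolute.

A \emph{circuit} is a nonzero vector of $W$ with inclusion-minimal support. We do not normalize circuits. The \emph{circuit imbalance} $\kappa\geq1$ is the maximum of $|g_i/g_j|$ over all circuits $\veg$ and all $i,j$ in the support of $\veg$, see \cite{ENV22}. If $W=\set{\ve 0}$, we put $\kappa=1$.

\begin{definition}
A \emph{step} from $\vex\in P$ along a circuit $\veg$ leads to $\vex+\alpha\veg$, where $\alpha$ is the largest number for which this point lies in $P$. We require $0<\alpha<\infty$. A \emph{circuit walk} is a sequence of steps. The \emph{circuit diameter} of $P$ is the smallest $k$ such that, for every ordered pair of vertices, a circuit walk with at most $k$ steps leads from the first to the second.
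\end{definition}

The paper \cite{BFH15} works with polyhedra $\set{\,\vez\in\R^d:B\vez\leq\veb\,}$, where $B$ has $f$ rows and rank $d$. Passing to the slack vector $\veb-B\vez$ turns such a polyhedron into one of our form, with $n=f$, $m=f-d$ and $W$ the column space of $B$. Circuits and circuit walks are preserved.

\begin{example}
The equations $p_i+q_i=1$, $i\in[m]$, describe a cube and have $\kappa=1$. Every circuit changes a single pair $(p_i,q_i)$, so the circuit diameter is $m$. No general bound can therefore be sublinear.
\eoproof
\end{example}

\begin{example}
The equations $p_i=q_i$ and $p_{i+1}=p_i+q_i$, $i\in[k]$, have coefficients $0,\pm1$. Their solutions form a line on which $p_{k+1}=2^kp_1$. Thus $m=2k$ and $\log\kappa=m/2$.
\eoproof
\end{example}

For $Z\subseteq[n]$ we write $\vew_Z$ for the restriction of $\vew$ to $Z$, and we put
\[
  W_Z=\set{\,\vew\in W:\vew_Z=\ve 0\,}.
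\]
We write $\vev\sqsubseteq\vew$ if $v_iw_i\geq0$ and $|v_i|\leq|w_i|$ for all $i$. The following facts are standard, see \cite[Section~2]{DKNV24}.

\begin{lemma}\label{lem:conf}
Let $Z\subseteq[n]$.
\begin{itemize}
\item[(a)] Every $\vew\in W_Z$ is a sum of at most $\dim W_Z$ circuits $\veg\sqsubseteq\vew$.
\item[(b)] For every $\vew\in W$ there is $\vev\in W_Z$ with $\vev\sqsubseteq\vew$ and $\|\vew-\vev\|_\infty\leq\kappa\|\vew_Z\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the conformal decomposition in the space $W_Z$, whose support-minimal vectors are circuits. For (b), decompose $\vew$ in $W$ and let $\vev$ be the sum of those circuits that vanish on $Z$. Each of the other circuits satisfies $\|\veg\|_\infty\leq\kappa\|\veg_Z\|_1$, and the numbers $\|\veg_Z\|_1$ add up to $\|\vew_Z\|_1$. \eoproof
\end{proof}

A step may overshoot, so we cannot simply walk to a prescribed point $\vez$. But we can get below a multiple of it, at a cost governed by the dimension in which we move. The next lemma adapts the analysis of \cite{DKNV24}. Note that its assumption involving $\kappa$ is void if $\vex-\vez\in W_Z$.

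\begin{lemma}\label{lem:shrink}
Let $\vex,\vez\in P$, $Z\subseteq[n]$, $M\geq1$ and $\veu\geq\vez$ with $\vex\leq M\veu$. Assume that $u_i\geq\kappa\|(\vex-\vez)_Z\|_1$ for all $i$ with $x_i>2nu_i$. Then a circuit walk with at most $2\dim W_Z\cdot\ln M$ steps leads from $\vex$ to a point $\vex'$ with
\[
  \vex'-\vex\in W_Z,\qquad \vex'\leq2n\veu,\qquad \vex'\leq\max\set{\vex,2n\vez}.
\]
\end{lemma}

\begin{proof}
Put $D=\dim W_Z$, $I=\set{\,i:x_i>2nu_i\,}$ and $\Psi=\sum_{i\in I}x_i/u_i$. Note that $u_i>0$ on $I$. If $I=\emptyset$, we stop. Otherwise apply Lemma~\ref{lem:conf}(b) to $\vez-\vex$. The resulting vector $\vev\in W_Z$ satisfies
\[
  -v_i\geq x_i-z_i-u_i\geq x_i-2u_i\geq x_i/2\qquad(i\in I).
\]
By Lemma~\ref{lem:conf}(a) there is a circuit $\veg\sqsubseteq\vev$ with $\sum_{i\in I}(-g_i)/u_i\geq\Psi/(2D)$. We step along $\veg$. The point $\vex+\veg$ lies componentwise between $\vex$ and $\vez$, so $\alpha\geq1$. Nonnegativity on $I$ gives $\alpha\leq2D\leq2n$.

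A coordinate with $x_i\geq z_i$ does not increase. A coordinate with $x_i<z_i$ becomes at most $x_i+2n(z_i-x_i)\leq2nz_i$. Hence the new point is at most $\max\set{\vex,2n\vez}$, and no index enters $I$. The coordinates in $Z$ are unchanged, so we can repeat the argument.

Each step multiplies $\Psi$ by at most $1-1/(2D)$. Initially $\Psi\leq nM$, and $\Psi>2n$ as long as $I\neq\emptyset$. So at most $1+2D\ln(M/2)\leq2D\ln M$ steps are taken. \eoproof
\end{proof}

\section{Freezing coordinates}\label{sec:freeze}

Suppose that $\vex\leq2^G\vez$, where $G$ is large. Lemma~\ref{lem:shrink} brings us below $2n\vez$ in $O(nG)$ steps. This is wasteful if the polyhedron shrinks in only a few directions on the way from $\vex$ to $\vez$. We would like to hold most coordinates fixed and to apply the lemma in a small space $W_Z$. For this we need a substitute for $\vez$ that agrees with the current point \emph{exactly} on $Z$.

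The only values that a walk can be made to approach are values near zero. So we first walk close to a point with many tiny coordinates, and then look for a new target that copies our values there. Other constraints may get in the way when the target is moved. A pigeonhole argument over the meaning of ``tiny'' shows that only a few of them do.

The directions in which the polyhedron does not shrink are described as follows.

\begin{definition}
Let $\vez\in P$, $T\subseteq[n]$, $\eta>0$, and let $E$ be a subspace of $W$. We say that $T$ \emph{controls $E$ at $\vez$ with constant $\eta$} if, for all $\vew\in E$ and all $\beta\geq0$,
\[
  |w_i|\leq\beta z_i\ \text{ for all } i\in T
  \qquad\Longrightarrow\qquad
  |w_i|\leq\eta\beta z_i\ \text{ for all } i\notin T.
\]
\end{definition}

Taking $\beta=0$, we see that a vector of $E$ that vanishes on $T$ is zero. In particular, $\dim E\leq|T|$.

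\begin{lemma}\label{lem:freeze}
Let $\vex,\vez\in P$ with $\vex-\vez\in W_Z$. Let $T$ control a subspace $E\subseteq W_Z$ at $\vez$ with constant $1/(4n)$, and let $\vex_T\leq M\vez_T$ with $M\geq1$. For $p\in[n]$ put $M'=(4n^3)^pM$. Then there are a set $Z'\supseteq Z$, a point $\vez'\in P\cap(\vez+E)$ and a circuit walk with at most $2\dim W_Z\cdot\ln M'$ steps from $\vex$ to a point $\vex'$ such that
\begin{itemize}
\item[(a)] $\vex'-\vez'\in W_{Z'}$ and $\dim(E\cap W_{Z'})\leq|T|/p$,
\item[(b)] $\vez'\leq2n\vez$, and $z'_i\geq z_i/2$ for all $i\notin T$,
\item[(c)] $\vex'_T\leq M'\vez'_T$ and $\vex'\leq\max\set{\vex,4n^2\vez}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $i\in T$ and $z_i=0$, then $x_i=0$. We add all these indices to $Z$ and replace $E$ by $E\cap W_Z$. Now $z_i>0$ for all $i$ in $T'=T\setminus Z$. Put $\gamma=1/(4n^3)$ and
\[
  Q=\set{\,\vey\in\vez+E:\vey_{T'}\geq\ve 0\,}.
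\]
For $S\subseteq T'$ and $j\in\set{0,\ldots,p}$ consider the linear function
\[
  f_{S,j}(\vey)=\sum_{i\in T'}\frac{y_i}{z_i}+\gamma^{-j}\sum_{i\in S}\frac{y_i}{z_i}.
\]
We call $S$ \emph{$j$-small} if $f_{S,j}(\vey)\leq2n-j$ for some $\vey\in Q$, and we call such a $\vey$ a \emph{witness}. A witness satisfies $0\leq y_i\leq2nz_i$ on $T$. Since $T$ controls $E$, it also satisfies $|y_i-z_i|\leq z_i/2$ outside $T$. Hence every witness lies in $P$ and has the properties required of $\vez'$ in (b).

The empty set is $j$-small, with witness $\vez$. For $j\geq1$, every $j$-small set is $(j-1)$-small. So the maximum sizes $\nu_j$ of $j$-small sets satisfy $|T|\geq\nu_0\geq\ldots\geq\nu_p\geq0$, and we can fix $j\geq1$ with
\begin{equation}\label{eq:gap}
  \nu_{j-1}-\nu_j\leq|T|/p.
\end{equation}
Let $S$ be a $j$-small set of size $\nu_j$, with witness $\vey$.

We first construct the walk. Apply Lemma~\ref{lem:shrink} to $\vex$, $\vey$ and $Z$, with $u_i=2n\gamma^jz_i$ for $i\in S$ and $u_i=\max\set{x_i,y_i}$ otherwise. We have $\vex-\vey\in W_Z$, $\veu\geq\vey$ and $\vex\leq M'\veu$. In the claimed number of steps we reach a point $\vex'\leq\max\set{\vex,4n^2\vez}$ with
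\[
  x'_i\leq\mu z_i\quad(i\in S),\qquad\text{where }\mu=4n^2\gamma^j.
\]
Note that $\mu\gamma^{1-j}=1/n$, and in particular $\mu<1$.

Next we construct the new target. Let $Q'\subseteq Q$ be the polyhedron of all $\vey'\in\vez+E$ with
\[
  y'_i\geq x'_i\quad(i\in S),\qquad y'_i\geq\mu z_i\quad(i\in T'\setminus S).
\]
It contains $\bar\vey=(1-\mu)\vey+\mu\vez$. From $f_{S,j-1}(\vey)\leq2n-j$ and $|T'|\leq2n-j$ we get
\[
  f_{S,j-1}(\bar\vey)\leq2n-j+\mu\gamma^{1-j}|S|=2n-j+|S|/n.
\]
No nonzero vector of $E$ vanishes on $T'$, so $Q'$ contains no line. As $f_{S,j-1}$ is nonnegative on $Q'$, it attains its minimum at a vertex $\vez'$ of $Q'$. Let
\[
  S'=\set{\,i\in T'\setminus S:z'_i=\mu z_i\,}.
\]
Then
\[
  f_{S\cup S',j-1}(\vez')\leq2n-j+|S|/n+|S'|/n\leq2n-(j-1).
\]
Thus $S\cup S'$ is $(j-1)$-small with witness $\vez'$. This proves $\vez'\in P$ and (b). By \eqref{eq:gap} it also proves $|S'|\leq|T|/p$.

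Put $Z'=Z\cup\set{\,i\in S:z'_i=x'_i\,}$. Then $\vex'-\vez'\in W_{Z'}$. All inequalities of $Q'$ that are tight at the vertex $\vez'$ have their index in $Z'\cup S'$. So no nonzero vector of $E\cap W_{Z'}$ vanishes on $S'$, which gives (a).

Finally, $x'_i\leq z'_i$ for $i\in S\cup Z$. For $i\in T'\setminus S$ we have $x'_i\leq4n^2Mz_i$ and $z'_i\geq4n^2\gamma^jz_i$, hence $x'_i\leq M'z'_i$. This completes (c). \eoproof
\end{proof}

To leave only $|T|/p$ dimensions of $E$, Lemma~\ref{lem:freeze} takes a number of steps proportional to $p$ times the current dimension. Its conclusion has the same form as its assumption, so we can double $p$ repeatedly. While the cost per dimension doubles, the bound on the remaining dimension of $E$ halves. This gives the key estimate of the paper.

\begin{lemma}\label{lem:core}
Let $G\geq\ell^2$ and $R\geq1$. Let $\vex,\vez\in P$ satisfy $\vex-\vez\in W_F$, $\vex\leq2^G\vez$ and $\vex_T\leq4n\vez_T$. Assume that $T$ controls a subspace $E\subseteq W_F$ of codimension at most $R$ at $\vez$ with constant $(4n)^{-\ell}$. Then a circuit walk with
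\[
  O(|T|\ell^2+RG)
\]
steps leads from $\vex$ to a point $\vex'\leq(2n)^{\ell+1}\vez$ with $\vex'-\vex\in W_F$.
\end{lemma}

\begin{proof}
Let $h$ be the largest integer with $2^h\leq\min\set{n,G/\ell}$, so that $0\leq h\leq\ell$. Start with $\vex^{(0)}=\vex$, $\vez^{(0)}=\vez$ and $Z_0=F$. For $k=1,\ldots,h$ we apply Lemma~\ref{lem:freeze} with $p=2^k$ to $\vex^{(k-1)}$, $\vez^{(k-1)}$, $Z_{k-1}$ and the subspace $E\cap W_{Z_{k-1}}$. We call the result $\vex^{(k)}$, $\vez^{(k)}$, $Z_k$.

These applications are legitimate. By part (b) of that lemma, $T$ controls $E$ at $\vez^{(k)}$ with constant $(4n)^{k-\ell}$, which is at most $1/(4n)$ for $k<h$. By part (c),
\[
  \vex^{(k)}_T\leq(4n^3)^{2^{k+1}}\vez^{(k)}_T.
\]
Since $E\cap W_{Z_k}$ has codimension at most $R$ in $W_{Z_k}$, part (a) gives
\[
  \dim W_{Z_k}\leq R+|T|/2^k.
\]
This also holds for $k=0$. Hence the $k$-th application takes $O((2^kR+|T|)\ell)$ steps, and all of them together take $O(RG+|T|\ell^2)$ steps.

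Put $\veu=(2n)^h\vez$. By (b) and (c) we have $\vez^{(h)}\leq\veu$ and $\vex^{(h)}\leq\max\set{2^G,2n}\veu$. Lemma~\ref{lem:shrink}, applied to $\vex^{(h)}$, $\vez^{(h)}$ and $Z_h$, leads to a point $\vex'\leq2n\veu$ in $O((R+|T|/2^h)G)$ further steps. By the choice of $h$ we have $|T|/2^h\leq2+2|T|\ell/G$, so this is $O(RG+|T|\ell)$. No step has changed a coordinate in $F$. \eoproof
\end{proof}

\section{Polyhedra with given circuit imbalance}

We fix a target vertex $\vex^*$ of $P$ and put $N=\set{\,i:x^*_i=0\,}$. As $\vex^*$ is a vertex, $W_N=\set{\ve 0}$. Lemma~\ref{lem:conf}(b) therefore gives
\begin{equation}\label{eq:prox}
  \|\vew\|_\infty\leq\kappa\|\vew_N\|_1\qquad(\vew\in W).
\end{equation}
We call an index $i$ \emph{trapped} at $\vex\in P$ if $x_i\leq4nx^*_i$. An index of $N$ is trapped exactly if its coordinate is zero, and $\vex^*$ is the only point of $P$ at which all indices are trapped.

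The walk will consist of rounds, each of which divides $\|\vex_N\|_1$ by at least $2^G$. In a round, the term $RG$ of Lemma~\ref{lem:core} is paid for by trapping $R$ new indices. The term $|T|\ell^2$ is paid for by the indices whose target value is comparable to the current scale.

We begin with the trapping. Put $\lambda=1/(50n^4)$.

\begin{lemma}\label{lem:trap}
Let $\vex\in P$, let $J\subseteq[n]$ be nonempty, and let $y_i>0$ for $i\in J$. Assume that $x_i\leq8ny_i$ for all $i\in J$ that are not trapped at $\vex$. Let $V$ be a subspace of $W$ such that
\begin{equation}\label{eq:small}
  |v_i|\leq\lambda x^*_i\max_{k\in J}\frac{|v_k|}{y_k}\qquad(\vev\in V,\ i\notin J).
\end{equation}
Then a circuit walk with at most $\dim V$ steps leads from $\vex$ to a point $\vex'$ such that
\begin{itemize}
\item[(a)] every index trapped at $\vex$ is trapped at $\vex'$,
\item[(b)] at least $\dim V$ indices of $J$ are trapped at $\vex'$,
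\item[(c)] $x'_i\leq22n^2y_i$ for $i\in N\cap J$, and $x'_i\leq x_i$ for $i\in N\setminus J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J'$ be the set of indices in $J$ that are not trapped at the current point $\vex$, and put $\Phi=\sum_{i\in J'}x_i/y_i$. Suppose that $|J\setminus J'|<\dim V$ and $\Phi\leq22n^2$. We construct a step that traps an index of $J'$, multiplies $\Phi$ by at most $1+1/n$, and leaves every coordinate $i\notin J'$ at most $\max\set{x_i,2x^*_i}$. Initially $\Phi\leq8n^2$, and at most $n$ such steps can be taken. So $\Phi$ never exceeds $8en^2\leq22n^2$, and the lemma follows.

Choose a nonzero $\vev\in V$ that vanishes on $J\setminus J'$. By \eqref{eq:small} it does not vanish on $J'$. We scale it so that $\max_{i\in J'}|v_i|/y_i=1$ and $\sum_{i\in J'}v_i/y_i\leq0$. Put $\vew=\vev+\lambda(\vex^*-\vex)$. Then
\begin{equation}\label{eq:protect}
  w_i\leq v_i\quad(i\in J'),\qquad
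  -\lambda x_i\leq w_i\leq\lambda(2x^*_i-x_i)\quad(i\notin J').
\end{equation}
For a vector $\veg$ write $\sigma^\pm(\veg)=\sum_{i\in J'}\max\set{\pm g_i,0}/y_i$. We have
\[
  \sigma^-(\vew)\geq\sigma^-(\vev)\geq\sigma^+(\vev)\geq\sigma^+(\vew)
  \qquad\text{and}\qquad\sigma^-(\vev)\geq1.
\]
Hence $(1+1/n)\sigma^-(\vew)-\sigma^+(\vew)\geq1/n$. Both $\sigma^+$ and $\sigma^-$ are additive over a decomposition as in Lemma~\ref{lem:conf}(a). So some circuit $\veg\sqsubseteq\vew$ satisfies
\[
  (1+1/n)\,\sigma^-(\veg)-\sigma^+(\veg)\geq1/n^2.
\]
In particular, $\sigma^-(\veg)\geq1/(2n^2)$.

We step along $\veg$. The step length $\alpha$ is positive, because $g_i<0$ only where $x_i>0$. Nonnegativity on $J'$ gives $\alpha\sigma^-(\veg)\leq\Phi$, so $\alpha\leq44n^4<1/\lambda$. By \eqref{eq:protect}, no index outside $J'$ can stop the step, and such a coordinate ends at most at $\max\set{x_i,2x^*_i}$. Therefore a coordinate in $J'$ becomes zero, and its index is trapped. Finally, $\Phi$ grows by at most
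\[
  \alpha\big(\sigma^+(\veg)-\sigma^-(\veg)\big)\leq\alpha\sigma^-(\veg)/n\leq\Phi/n.
\]
\eoproof
\end{proof}

We can now describe one round.

\begin{lemma}\label{lem:round}
For every $G\geq\ell^2$ there is a number $K\geq1$ with $\log K=O(G+\log\kappa)$ such that the following holds. Let $\vex\in P\setminus\set{\vex^*}$ and $t=\|\vex_N\|_1$, and let $a$ be the number of indices $i$ with
\begin{equation}\label{eq:window}
  \frac{t}{5nK^{2\ell+1}}\leq x^*_i\leq2\kappa t.
\end{equation}
Then there are an integer $R\geq1$ and a circuit walk with $O(a\ell^2+RG)$ steps from $\vex$ to a point $\vex'$ with $\|\vex'_N\|_1\leq2^{-G}t$. Every index trapped at $\vex$, and at least $R$ further indices, are trapped at $\vex'$.
\end{lemma}

\begin{proof}
We use the parameters
\[
  s=2^{-G},\qquad \eta=(4n)^{-\ell},\qquad \tau=\frac{s\eta}{4n^2},\qquad
  \rho=\frac{\tau\lambda}{n},\qquad K=\frac{2\kappa n}{\rho}.
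\]
Then $\log(s/\rho)=O(\ell^2)$, and hence $\log K=O(G+\log\kappa)$.

Let $U$ be the set of indices not trapped at $\vex$. Let $T$ be the set of trapped indices with $0<x^*_i\leq2\kappa t$, and let $H=\set{\,i:x^*_i>2\kappa t\,}$. By \eqref{eq:prox}, an index $i\in H$ satisfies $|x_i-x^*_i|\leq x^*_i/2$, so it is trapped. Thus $U$, $T$, $H$ and $N\setminus U$ partition $[n]$. For $j\geq1$ put
\[
  \theta_j=tK^{-j},\qquad F_j=\set{\,i:x_i+x^*_i<\theta_j\,}.
\]
The sets $F_j$ decrease with $j$, contain $N\setminus U$, and are disjoint from $H$. Moreover,
\begin{equation}\label{eq:tiny}
  \|(\vex-\vex^*)_{F_j}\|_1\leq n\theta_j,
  \qquad x^*_i\geq\frac{\theta_j}{5n}\quad(i\in T\setminus F_j).
\end{equation}

\smallskip\noindent
\emph{The shrinking directions.} Define
\[
  \|\vew\|_U^2=\sum_{i\in U}\Big(\frac{w_i}{x_i}\Big)^2,\qquad
  \|\vew\|_T^2=\sum_{i\in T}\Big(\frac{w_i}{x^*_i}\Big)^2,\qquad
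  q(\vew)=\|\vew\|_U^2-\tau^2\|\vew\|_T^2.
\]
Diagonalizing $q$, we write $W_{F_j}=V_j\oplus E_j$, where $q$ is positive definite on $V_j$ and nonpositive on $E_j$. The number $R_j=\dim V_j$ is the largest dimension of a subspace of $W_{F_j}$ on which $q$ is positive definite. So $R_1\leq R_2\leq\ldots\leq n$.

A vector $\vew\in W_{F_j}$ vanishes on $N\setminus U$. Together with \eqref{eq:prox} this gives
\begin{equation}\label{eq:huge}
  \|\vew_N\|_1\leq t\|\vew\|_U,\qquad |w_i|\leq\tfrac12x^*_i\|\vew\|_U\quad(i\in H).
\end{equation}
If $\vew\in E_j$ vanishes on $T$, then $\|\vew\|_U=0$ and hence $\vew=\ve 0$. Therefore
\begin{equation}\label{eq:dim}
  \dim W_{F_j}\leq R_j+|T\setminus F_j|.
\end{equation}

We claim that $R_1\geq1$. Apply Lemma~\ref{lem:conf}(b) to $\vex^*-\vex$ and $F_1$. The resulting $\vev\in W_{F_1}$ differs from $\vex^*-\vex$ by at most $\kappa n\theta_1=\rho t/2$ in each coordinate. So $\|\vev_N\|_1\geq t/2$, and $\|\vev\|_U\geq1/2$ by \eqref{eq:huge}. On $T$ we have $|v_i|\leq4nx^*_i$, so $\tau\|\vev\|_T\leq4n^{3/2}\tau<1/2$. Thus $q(\vev)>0$, as claimed.

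Since $R_{2\ell+1}\leq n\leq2^\ell R_1$, we can fix $j\in\set{2,4,\ldots,2\ell}$ with $R_{j+1}\leq2R_{j-1}$. We put $R=R_{j-1}$. Then $R_j\leq R_{j+1}\leq2R$, and by \eqref{eq:tiny} we have $|T\setminus F_j|\leq|T\setminus F_{j+1}|\leq a$. The round has three parts.

\smallskip\noindent
\emph{Part 1: changing the scale.} Apply Lemma~\ref{lem:conf}(b) to $\vex^*-\vex$ and $F_j$, let $\vev$ be the result, and put $\vez=\vex+(1-s)\vev$. Both $\vex+\vev$ and $\vez$ lie componentwise between $\vex$ and $\vex^*$, so they belong to $P$. Writing $\vez=(1-s)(\vex+\vev)+s\vex$ and using \eqref{eq:tiny}, we get
\begin{equation}\label{eq:z}
  sx_i\leq z_i\leq x^*_i+sx_i+\kappa n\theta_j\qquad(i\in[n]).
\end{equation}
Since $z_i$ lies between $x_i$ and $x^*_i$, we also have $x_i/(4n)\leq z_i\leq4nx^*_i$ on $T$ and $z_i\geq x^*_i/2$ on $H$.

We check that $T\setminus F_j$ controls $E_j$ at $\vez$ with constant $\eta$. Let $\vew\in E_j$ satisfy $|w_i|\leq\beta z_i$ on $T\setminus F_j$. Then
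\[
  \|\vew\|_U\leq\tau\|\vew\|_T\leq4n^{3/2}\tau\beta\leq s\eta\beta.
\]
For $i\in U$ this gives $|w_i|\leq s\eta\beta x_i\leq\eta\beta z_i$. For $i\in H$ it gives $|w_i|\leq\eta\beta z_i$ by \eqref{eq:huge}. All other indices outside $T\setminus F_j$ lie in $F_j$, where $\vew$ vanishes.

So Lemma~\ref{lem:core} applies. In $O(a\ell^2+RG)$ steps we reach a point $\vex^{(1)}\leq(2n)^{\ell+1}\vez$ that agrees with $\vex$ on $F_j$.

\smallskip\noindent
\emph{Part 2: removing the overshoot.} We apply Lemma~\ref{lem:shrink} to the points $\vex^{(1)}$ and $\vex^*$, the set $F_{j+1}$ and the vector $\veu$ given by
\[
  u_i=\begin{cases}
    x^*_i, & \text{if } i\in T\setminus F_j,\\
    x^*_i+\rho x_i+\kappa n\theta_j, & \text{if } i\in U\setminus F_j,\\
    \max\{x^{(1)}_i,x^*_i\}, & \text{otherwise.}
  \end{cases}
\]
Only indices of the first two kinds can satisfy $x^{(1)}_i>2nu_i$. For them, \eqref{eq:tiny} and $K\geq5\kappa n^2$ give
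\[
  u_i\geq\frac{\theta_j}{5n}\geq\kappa n\theta_{j+1}\geq\kappa\|(\vex^{(1)}-\vex^*)_{F_{j+1}}\|_1.
\]
By \eqref{eq:z} and the bound on $\vez_T$, we may take $M=(2n)^{\ell+1}s/\rho$, so $\log M=O(\ell^2)$. In view of \eqref{eq:dim}, a walk with $O((R+a)\ell^2)$ steps leads to a point $\vex^{(2)}$ with
\[
  \vex^{(2)}\leq2n\veu,\qquad \vex^{(2)}\leq\max\{\vex^{(1)},2n\vex^*\}.
\]
By the first inequality, all indices of $T\setminus F_j$ are trapped at $\vex^{(2)}$. By the second, so are all indices of $F_j$ that were trapped at $\vex$.

\smallskip\noindent
\emph{Part 3: trapping new indices.} Put $J=U\setminus F_{j-1}$ and $y_i=\rho x_i$ for $i\in J$. The set $J$ is nonempty, because $R_{j-1}\geq1$. For $i\in J$ we have $x_i\geq\theta_{j-1}/2$, hence
\[
  \kappa n\theta_j=\rho\theta_{j-1}/2\leq y_i
  \qquad\text{and}\qquad x^{(2)}_i\leq2nx^*_i+4ny_i.
\]
If $i\in J$ is not trapped at $\vex^{(2)}$, then $2nx^*_i<x^{(2)}_i/2$, and it follows that $x^{(2)}_i\leq8ny_i$.

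Now let $\vev\in V_{j-1}$. It vanishes on $U\setminus J$ and on $N\setminus U$. For $i\in T\cup H$, the inequality $q(\vev)\geq0$ and \eqref{eq:huge} give
\[
  \frac{|v_i|}{x^*_i}\leq\frac{\|\vev\|_U}{\tau}
  \leq\frac{\sqrt n\,\rho}{\tau}\max_{k\in J}\frac{|v_k|}{y_k}
  \leq\lambda\max_{k\in J}\frac{|v_k|}{y_k}.
\]
Thus Lemma~\ref{lem:trap} applies to $\vex^{(2)}$ and $V_{j-1}$. After at most $R$ steps we reach a point $\vex'$ at which at least $R$ indices of $J\subseteq U$ are trapped. The indices of $T$ and of $N\setminus U$ remain trapped.

It remains to estimate $\vex'_N$ and to look at $H$. For $i\in N\cap J$ we have $x'_i\leq22n^2\rho t$. For $i\in N\setminus J$ we have $x'_i\leq x^{(2)}_i$, and there are two cases. If $i\in F_j$, then $x^{(2)}_i\leq x_i<\theta_j\leq\rho t$. Otherwise $i\in U\setminus F_j$, and
\[
  x^{(2)}_i\leq2n(\rho x_i+\kappa n\theta_j)\leq3n\rho t.
\]
Altogether $\|\vex'_N\|_1\leq22n^3\rho t\leq st$. By \eqref{eq:prox}, this also shows that all indices of $H$ are trapped at $\vex'$. Since $G\geq\ell^2$, the three parts take $O(a\ell^2+RG)$ steps in total. \eoproof
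\end{proof}

Balancing the two terms in Lemma~\ref{lem:round} yields our main result.

\begin{theorem}\label{thm:main}
From every point of $P$, every vertex of $P$ can be reached by a circuit walk with $O(n\log^{3/2}n\,\sqrt{\log\kappa}+n\log^3n)$ steps. If $m\geq2$, the circuit diameter of $P$ is
\[
  O\big(m\log^{3/2}m\,\sqrt{\log\kappa}+m\log^3m\big).
\]
\end{theorem}

\begin{proof}
Put $G=\ell^2+\ell^{3/2}\sqrt{\log\kappa}$ and apply Lemma~\ref{lem:round} as long as the current point is not $\vex^*$. Each round enlarges the set of trapped indices by at least its number $R\geq1$. So we reach $\vex^*$, and the numbers $R$ of all rounds add up to at most $n$.

For a fixed index $i$, condition \eqref{eq:window} confines $\log t$ to an interval of length $O(\ell(G+\log\kappa))$. Every round decreases $\log t$ by at least $G$. Hence $i$ is counted in $O(\ell+\ell\log\kappa/G)$ rounds. The total number of steps is therefore
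\[
  O\Big(nG+n\ell^3+\frac{n\ell^3\log\kappa}{G}\Big)
  =O\big(n\ell^{3/2}\sqrt{\log\kappa}+n\ell^3\big).
\]

If the walk starts at a vertex, we first delete all columns outside the supports of the two vertices. At most $2m$ columns remain, and the circuit imbalance does not increase. Circuit walks in the resulting face are circuit walks in $P$. This gives the second claim. \eoproof
\end{proof}

\begin{corollary}\label{cor:int}
Let $m\geq2$, and let $A$ be an integer matrix with entries of absolute value at most $C\geq1$. Then, for every $\veb\in\R^m$, the circuit diameter of $P$ is
\[
  O\big(m^{3/2}\log^{3/2}m\,\sqrt{\log(mC)}\big).
\]
In particular, it is $O(m^{3/2}\log^2m)$ if $C$ is bounded by a fixed polynomial in $m$.
\end{corollary}

\begin{proof}
By Cramer's rule, every circuit can be scaled so that its nonzero entries are, up to sign, subdeterminants of $A$ or equal to $1$. Hadamard's inequality gives $\kappa\leq(\sqrt m\,C)^m$. Now apply Theorem~\ref{thm:main}. \eoproof
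\end{proof}

The same reasoning applies to $\set{\,\vez\in\R^d:B\vez\leq\veb\,}$, where $B$ is an integer matrix with $f\geq d+2$ rows, rank $d$ and entries of absolute value at most $C$. Up to scaling, the entries of a circuit in slack coordinates are $d\times d$ subdeterminants of $B$. So the circuit diameter exceeds the Hirsch bound $f-d$ by a factor of at most $O(\log^{3/2}f\,\sqrt{d\log(2dC)}+\log^3f)$.

The circuit imbalance served only to limit the number of rounds in which an index is counted. Without it, the argument still shows how fast well-chosen circuit steps converge.

\begin{corollary}\label{cor:gap}
Let $\vex^*$ be a vertex that minimizes $\vecc^\intercal\vex$ over $P$, let $\vex\in P$ and let $L\geq1$. Then a circuit walk with $O(n\log n\,\sqrt L+n\log^2n)$ steps leads from $\vex$ to a point $\vex'$ with
\[
  \vecc^\intercal(\vex'-\vex^*)\leq2^{-L}\,\vecc^\intercal(\vex-\vex^*).
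\]
\end{corollary}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:round} with $H=\emptyset$, with $T$ the set of all trapped indices outside $N$, and with $F_j=N\setminus U$ for every $j$. Now $\vex^*-\vex\in W_{F_j}$. So we can take $\vev=\vex^*-\vex$ wherever Lemma~\ref{lem:conf}(b) was used, all terms $\kappa n\theta_j$ can be omitted, and the assumption of Lemma~\ref{lem:shrink} involving $\kappa$ is void. In Part~3 we have $J=U$.

The round then takes $O(n\ell^2+RG)$ steps and traps $R$ new indices. It multiplies \emph{each} coordinate in $N$ by at most $22n^2\rho\leq2^{-G}$. We put $G=\ell^2+\ell\sqrt L$ and perform $\lceil L/G\rceil$ rounds, stopping early if we reach $\vex^*$. This takes
\[
  O\big(n\ell^2(1+L/G)+nG\big)=O\big(n\ell\sqrt L+n\ell^2\big)
\]
steps. By linear programming duality, the optimality gap on $P$ is a nonnegative linear combination of the coordinates in $N$, and the claim follows. \eoproof
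\end{proof}

\end{document}
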